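\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ShHom}{\underline{\operatorname{Hom}}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\Xsm}{X^{\mathrm{sm}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbA}{\mathbf{A}}
\newcommand{\bbP}{\mathbf{P}}
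\newcommand{\bbZ}{\mathbf{Z}}
\newcommand{\dg}{\rightsquigarrow}

\title[Connectedness of moduli of sheaves]{The Moduli Space of Semistable Sheaves on an Integral Curve is Connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli space of semistable torsion-free sheaves of given rank and degree on an integral projective curve is connected, with no restriction on the singularities or the characteristic. In fact, every irreducible component meets the closure of the locus of vector bundles. On a non-Gorenstein curve the number of irreducible components is unbounded as the rank grows. We also show that connectedness fails for reduced, reducible curves, even when the rank on each component of the curve is fixed.
\end{abstract}

\maketitle

\section{Introduction}

The semistable torsion-free sheaves of rank $r$ and degree $d$ on an integral projective curve $X$ have a projective moduli space $U_X(r,d)$. The vector bundles form an irreducible subset, and we call its closure the \emph{smoothable component}. Rego \cite{Reg82} proved that there is no other component when the singularities of $X$ are planar. For all other curves, further components appear already in rank $1$ \cite{Reg80,KK81}.

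Can one of these further components be separated from the vector bundles? Our main theorem says that it cannot.

\begin{theoremalpha}\label{Thm: A}
Let $X$ be a singular integral projective curve, and let $r \ge 1$ and $d$ be integers. Then $U_X(r,d)$ is nonempty and connected. Moreover, each of its irreducible components meets the smoothable component.
\end{theoremalpha}

This is the first part of Theorem~\ref{Thm: Refined}. That theorem also shows that every torsion-free sheaf on $X$ deforms to a semistable sheaf, and that $U_X(r,d)$ is rationally chain connected when $X$ is rational.

There can be many components to connect. The dualizing sheaf gives the following lower bound.

\begin{theoremalpha}\label{Thm: B}
Let $X$ be an integral projective curve that is not Gorenstein. If $r$ and $d$ are coprime, then $U_X(r,d)$ has at least $r+1$ irreducible components.
\end{theoremalpha}

On a reducible curve, the rank along each component is constant in connected flat families, so one should fix these ranks before asking about connectedness. Even then, Theorem~\ref{Thm: A} does not extend.

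\begin{theoremalpha}\label{Thm: C}
There is a reduced, connected, polarized projective curve of arithmetic genus $1$ on which a moduli space of semistable sheaves, with fixed Euler characteristic and fixed positive rank on each component, is disconnected. In higher genus, such a moduli space can have arbitrarily many connected components.
\end{theoremalpha}

The curves are described in Theorem~\ref{Thm: Example}. The sheaves there have rank $1$ on some components and rank $2$ on others. We do not decide the case of constant rank on a reducible curve, or the case of nonreduced curves.

\subsection*{Comparison with Past Work}
The space $U_X(r,d)$ was constructed by Newstead \cite{New78} and Seshadri \cite{Ses82}. To our knowledge, its connectedness was previously known for $r=1$, by work of Altman--Iarrobino--Kleiman \cite{AIK77}, and for planar singularities, by Rego's theorem.

The classical way to connect two sheaves is to degenerate both of them to direct images from the normalization $\tX$, using Borel's fixed point theorem. This method also works in higher rank, provided that $\tX$ carries semistable bundles with the required invariants. It breaks down when $\tX = \bbP^1$ and $r$ does not divide $d$, since every direct image is then unstable. We therefore stop the degeneration one step earlier. The main new ingredient is Lemma~\ref{Lemma: Key}, which degenerates a module to a sum of rank $1$ modules, \emph{none} of which comes from the normalization.

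We study modules through the action of the units of the normalization on a Grassmannian, as in \cite{Reg80} and \cite{GP93}. The extension argument in Lemma~\ref{Lemma: Existence} adapts a standard construction of bundles on an elliptic curve (compare \cite[Ch.~14]{Pol03}). Narasimhan--Ramanan \cite{NR75} showed that every bundle on a smooth curve of genus at least $2$ deforms to a stable one. In rank $1$, Kass \cite{Kas12} showed that the sheaves locally isomorphic to the dualizing sheaf are dense in a component. Theorem~\ref{Thm: B} uses higher rank analogues of these sheaves.

\subsection*{Conventions}
The ground field $k$ is algebraically closed, of any characteristic. Varieties are irreducible, and points are closed. Except in Section~\ref{Sec: C}, a \textbf{curve} is an integral projective $k$-scheme $X$ of dimension $1$. We write $\Xsm$ for its smooth locus, $\omega$ for its dualizing sheaf, $\nu \colon \tX \to X$ for its normalization, and $\tO$ for $\nu_*\calO_{\tX}$. The letter $\ell$ denotes length.

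A sheaf $F$ of rank $r$ has \textbf{degree} $\chi(F)-r\chi(\calO_X)$. A torsion-free sheaf $F$ is \textbf{semistable} if $\chi(G)/\rk G \le \chi(F)/\rk F$ for all nonzero $G \subset F$. We use the following standard facts \cite{Ses82,Sim94,Lan04,HL10}. Semistability is open in flat families. The projective scheme $U_X(r,d)$ is a good quotient of a scheme of finite type carrying a flat family of semistable sheaves, and every such family defines a morphism to it. Its points are the S-equivalence classes $[F]$ of semistable sheaves. When $r$ and $d$ are coprime, these are isomorphism classes.

We also use two fixed point theorems. Let a connected linear algebraic group $G$ act linearly on a projective space, and let $T$ be a $G$-stable closed subvariety. If $G$ is solvable, then $T^G$ is nonempty (Borel). If $G$ is unipotent, then $T^G$ is connected (Fogarty--Horrocks \cite{Fog68,Hor69}).

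\section{Proof of Theorem~\ref{Thm: A}}\label{Sec: A}

We first degenerate modules over a single singularity, and then pass to sheaves.

\subsection*{Modules}
Let $R$ be the completed local ring of a curve at a singular point. Write its normalization as
\[
	\tR = \tR_1 \times \dots \times \tR_b, \qquad \tR_i = k[[t_i]],
\]
and let $\fc \subset R$ be the conductor. Every $\tR$-module $L$ decomposes as $\bigoplus L_i$, with $L_i$ an $\tR_i$-module.

A \textbf{lattice of rank $r$} is an $R$-module isomorphic to a submodule of finite colength in $\tR^r$. The completed stalks of a torsion-free sheaf of rank $r$ are lattices of rank $r$. For a lattice $M$, the submodule $\tR M \subset M \otimes \operatorname{Frac} R$ is free over $\tR$. We call $M$ \textbf{normal} if $M = \tR M$.

\begin{definition}\label{Def: Degeneration}
A lattice $M$ \textbf{specializes} to a lattice $M'$ if there exist a free $\tR$-module $L$ of finite rank, an ideal $\fa \subset \tR$ of finite colength, and a closed subvariety $T$ of a Grassmannian of $L/\fa L$ with the following properties. The preimage $M_t \subset L$ of each point $t \in T$ is an $R$-submodule, $M_t \cong M$ for $t$ in a dense open subset, and $M_t \cong M'$ for some $t$.

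We write $M \dg M'$ if $M'$ is obtained from $M$ by a finite sequence of specializations.
\end{definition}

Specialization is compatible with direct sums. Our examples arise as follows. Given $\fa L \subset M \subset L$, let $T$ be the closure of the orbit of $M$ under a connected subgroup of $\Aut_{\tR}(L/\fa L)$. Automorphisms of $L/\fa L$ lift to $L$, so $M$ specializes to every lattice in $T$.

For instance, set $G = (\tR/\fc)^{\times}$. This connected commutative group acts on the lattices $J$ with $\fc \subset J \subset \tR$. The stabilizer of $J$ is the unit group of $\End(J)/\fc$, where $\End(J) = \{f \in \tR : fJ \subset J\}$. Hence
\begin{equation}\label{Eqn: Orbit}
	\dim G \cdot J = \ell(\tR/\End(J)).
\end{equation}
The fixed points are the ideals of $\tR$ containing $\fc$, and there are finitely many of them. In particular, Borel's theorem shows that $R$ specializes to $\tR$.

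\begin{lemma}\label{Lemma: Split}
Let $L$ be a free $\tR$-module of finite rank, $M \subset L$ an $R$-submodule of finite colength, and $H \subset L$ a direct summand. Then $M$ specializes to $(M \cap H) \oplus M/(M \cap H)$.
\end{lemma}

\begin{proof}
Write $L = H \oplus H'$, and let $\tau \in k^{\times}$ act by $\tau$ on $H$ and trivially on $H'$. As $\tau \to 0$, the translate of $M$ tends to the sum of $M \cap H$ and the projection of $M$ to $H'$.
\end{proof}

For a general choice of $H$, the limit in Lemma~\ref{Lemma: Split} may acquire normal summands. The next lemma shows that a careful choice avoids this.

\begin{lemma}\label{Lemma: Key}
Let $M$ be a lattice of rank $r \ge 1$ with no direct summand isomorphic to $\tR_1$. Then $M$ specializes to $M' \oplus I$, where $I$ is a non-normal lattice of rank $1$ and $M'$ is a lattice of rank $r-1$ with no direct summand isomorphic to $\tR_1$.
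\end{lemma}

\begin{proof}
Set $L = \tR M$ and $\overline{L}_i = L_i/t_iL_i$. Each map $M \to \overline{L}_i$ is surjective. Observe that $\tR_1$ is a direct summand of $M$ if and only if
\begin{equation}\label{Eqn: Summand}
	\tR_1 y \subset M \quad \text{for some } y \in L_1 \setminus t_1L_1.
\end{equation}
Indeed, for such a $y$ the module $\tR_1y$ is a summand of $L$, and hence of $M$. Conversely, a decomposition of $M$ induces a decomposition of $L$. In particular, $M \ne L$.

Let $M^{\perp}$ be the space of $k$-linear functionals on $L$ that vanish on $M$. The ring $\tR$ acts on functionals by $(u\lambda)(y) = \lambda(uy)$. For $\lambda \in M^{\perp}$, let $j_i(\lambda)$ be the least $j \ge 0$ with $\lambda(t_i^{j}L_i) = 0$, and set $|\lambda| = \sum_i j_i(\lambda)$.

Choose a nonzero $\lambda \in M^{\perp}$ with $|\lambda|$ minimal. Among the minimal ones, choose $\lambda$ with $j_1(\lambda) > 0$ if this is possible. Write $j_i = j_i(\lambda)$, and put
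\[
	K = \{ y \in L : \lambda(\tR y) = 0 \}, \qquad
	\Sigma = \{1\} \cup \{ i : j_i > 0 \}.
\]
Then $K$ is an $\tR$-submodule with $K^{\perp} = \tR\lambda$, so $L_i/K_i \cong \tR_i/(t_i^{j_i})$. The image $\overline{K}_i$ of $K$ in $\overline{L}_i$ therefore has dimension at least $r-1$.

We claim that $M \cap K \to \overline{K}_i$ is surjective for every $i \in \Sigma$. If it is not, then there is a functional $\xi$ on $L$ that factors through $\overline{L}_i$ and vanishes on $M \cap K$, but not on $K$. Since $(M \cap K)^{\perp} = M^{\perp} + \tR\lambda$, we have $\xi + u\lambda \in M^{\perp}$ for some $u \in \tR$.

The functional $\lambda$ does not factor through $\overline{L}_i$, because $M$ surjects onto $\overline{L}_i$. So there is an index $l$ such that either $l \ne i$ and $j_l \ge 1$, or $l = i$ and $j_l \ge 2$. Let $c \in k$ be the constant term of the $l$-th component of $u$, and consider
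\[
	\mu = \xi + (u-c)\lambda \in M^{\perp}.
\]
This functional is nonzero, since $\xi \notin \tR\lambda$. It satisfies
\[
	j_l(\mu) \le j_l - 1, \qquad
	j_i(\mu) \le \max(j_i,1), \qquad
	j_m(\mu) \le j_m \ \text{ for } m \ne i.
\]
If $j_i > 0$, then $|\mu| < |\lambda|$. If $j_i = 0$, then $i = 1$, and we have $|\mu| \le |\lambda|$ and $j_1(\mu) = 1$. Both cases contradict the choice of $\lambda$, so the claim holds.

Since $k$ is infinite, the claim lets us choose $y_1,\dots,y_{r-1} \in M \cap K$ whose images in $\overline{L}_i$ are linearly independent for all $i \in \Sigma$. For $i \in \Sigma$, their $i$-th components span a direct summand $H_i \subset L_i$ of rank $r-1$, and $H_i \subset K_i$. For $i \notin \Sigma$ we have $K_i = L_i$, and we let $H_i$ be any direct summand of rank $r-1$ containing their $i$-th components. Then $H = \bigoplus H_i$ is contained in $K$ and contains $y_1,\dots,y_{r-1}$.

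Set $M' = M \cap H$, and let $I$ be the image of $M$ in $L/H \cong \tR$. By Lemma~\ref{Lemma: Split}, $M$ specializes to $M' \oplus I$. The lattice $I$ generates $L/H$ over $\tR$ and is killed by the nonzero functional that $\lambda$ induces on $L/H$. Thus $I$ is not normal. Finally, $(\tR M')_1 = H_1$ is a direct summand of $L_1$. An element satisfying \eqref{Eqn: Summand} for $M'$ would therefore also satisfy it for $M$, and so there is no such element.
\end{proof}

\begin{lemma}\label{Lemma: RankOne}
Let $I$ be a non-normal lattice of rank $1$. Then there is a non-normal lattice $A$ of rank $1$ with $I \dg A$ and $R \dg A$.
\end{lemma}

\begin{proof}
We will take $A$ to be a ring with $R \subset A \subset \tR$ and $\ell(\tR/A) = 1$. Such a ring is the sum of $k$ and an ideal of colength $2$ in $\tR$. Thus it is either a cusp $\{ f : f_i'(0) = 0 \}$ or a node $\{ f : f_i(0) = f_j(0) \}$ with $i \ne j$.

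Any non-normal lattice $J$ of rank $1$ that is an $A$-module is isomorphic to $A$. Indeed, a general element of $J$ generates $\tR J$. Dividing by this element, we may assume that $1 \in J \subsetneq \tR$, and then $J = A$.

\subsubsection*{Degenerating $I$}
Identify $\tR I$ with $\tR$, so that $\fc \subset I \subsetneq \tR$. The closure of $G \cdot I$ has positive dimension by \eqref{Eqn: Orbit}. If $T$ is any $G$-stable subvariety of the Grassmannian with $\dim T \ge 2$, then $G$ has an eigenvector in the space of Pl\"ucker coordinates restricted to $T$. Each component of its zero locus is $G$-stable and has codimension $1$ in $T$. By induction, the closure of $G \cdot I$ contains a $G$-stable curve. Since $G$ has finitely many fixed points, this curve contains a $1$-dimensional orbit $G \cdot J$. By \eqref{Eqn: Orbit}, the ring $A = \End(J)$ has colength $1$. Hence $I \dg J \cong A$.

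\subsubsection*{Degenerating $R$}
Let $S = \{i\}$ if $A$ is a cusp and $S = \{i,j\}$ if $A$ is a node. Write $\tR = \tR_S \times P$, where $\tR_S$ is the product of the factors indexed by $S$, and let $R_S$ be the image of $R$ in $\tR_S$. By Lemma~\ref{Lemma: Split}, and then by Borel's theorem for the units of $P$,
\[
	R \dg R_S \oplus (R \cap P) \dg R_S \oplus P.
\]
Let $T$ be the closure of the $G$-orbit of $R_S \oplus P$. Every lattice in $T$ is stable under multiplication by $P$. It suffices to find one that is isomorphic to $A$.

Suppose that $A$ is a cusp. Then $R_S \oplus P \subset A$ is not normal, so by the previous step $T$ contains a lattice isomorphic to a subring of colength $1$. This subring contains $P$, and so it equals $A$.

Suppose that $A$ is a node. Let $G_u \subset G$ be the unipotent subgroup of units whose constant terms all equal $1$. The lattices in $T^{G_u}$ are $A$-modules. Let $R_i$ and $R_j$ be the images of $R$ in $\tR_i$ and $\tR_j$. Scaling one branch at a time, we see that $T$ contains
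\[
	(R_S \cap \tR_i) \oplus R_j \oplus P
	\qquad \text{and} \qquad
	R_i \oplus (R_S \cap \tR_j) \oplus P.
\]
Their first summands have different colengths in $\tR_i$, because the local ring $R_S$ has no nontrivial idempotent. These colengths are constant on the closures of the two $G$-orbits. So Borel's theorem gives two distinct ideals of $\tR$ in $T$. Now $T^{G_u}$ is connected and contains both of them, so it is infinite. It therefore contains a non-normal $A$-module, and this module is isomorphic to $A$.
\end{proof}

\begin{proposition}\label{Prop: Local}
For every lattice $M$ of rank $r$, there are lattices $M^{+}$ and $M^{-}$ such that
\begin{enumerate}
	\item $M^{+}$ specializes to $M$;
	\item $M^{+} \dg M^{-}$ and $R^r \dg M^{-}$;
	\item $M^{-}$ is a direct sum of $r$ non-normal lattices of rank $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $M = \tR^s \oplus N$ with $s$ maximal, and set $M^{+} = R^s \oplus N$. Then (1) holds because $R$ specializes to $\tR$.

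If every $\tR_i$ were a direct summand of $N$, then so would be $\tR$, as $\Hom_R(\tR_i,\tR_j) = 0$ for $i \ne j$. After renumbering the branches, we may thus assume that $\tR_1$ is not a summand of $N$. Applying Lemma~\ref{Lemma: Key} repeatedly to $N$, and noting that $R$ is not normal, we get $M^{+} \dg I_1 \oplus \dots \oplus I_r$ with each $I_j$ non-normal of rank $1$. Let $A_j$ be the lattice that Lemma~\ref{Lemma: RankOne} provides for $I_j$, and take $M^{-} = A_1 \oplus \dots \oplus A_r$.
\end{proof}

\subsection*{Sheaves}
Fix a singular curve $X$, a point $x \in \Xsm$, and integers $r \ge 1$ and $d$.

\begin{definition}
A \textbf{type} is a collection $\bM = (M_p)$ of lattices of rank $r$, one for each singular point $p$ of $X$. A torsion-free sheaf has type $\bM$ if its completed stalk at each $p$ is isomorphic to $M_p$. We let
\[
	Z(\bM) \subset U_X(r,d)
\]
be the closure of the set of classes of semistable sheaves of type $\bM$.
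\end{definition}

For the type $\bM_0$ in which every $M_p$ is free, $Z(\bM_0)$ is the smoothable component.

\begin{lemma}\label{Lemma: Families}
Let $\bM$ and $\bM'$ be types.
\begin{enumerate}
	\item Suppose that $M_p$ specializes to $M'_p$ for every $p$. Let $F$ and $F'$ be sheaves of the same degree, of types $\bM$ and $\bM'$. Then $F$ and $F'$ are members of a flat family of torsion-free sheaves over a variety, whose general member has type $\bM$.
	\item If $M_p \dg M'_p$ for every $p$, then $Z(\bM') \subset Z(\bM)$.
	\item If $Z(\bM)$ is nonempty, then it is irreducible. It is unirational if, in addition, $X$ is rational.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $p$, take $L_p$, $T_p$ and $M_{p,t}$ as in Definition~\ref{Def: Degeneration}, and set $T = \prod_p T_p$. Identify $L_p$ with the completed stalk of $E = \tO^{r}$ at $p$. For $t \in T$, let $F_t$ be the kernel of $E \to \bigoplus_p L_p/M_{p,t}$.

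Let $Q_{m,n}$ be the Quot scheme of length $n$ quotients of the vector bundle $E(mx)|_{\Xsm}$. As $\Xsm$ is a smooth curve, the quotients supported at $n$ distinct points are dense in $Q_{m,n}$. Thus $Q_{m,n}$ is irreducible and is dominated by an open subset of $(\Xsm \times \bbP^{r-1})^n$. The kernels of the surjections
\[
	E(mx) \longrightarrow \Big( \bigoplus_p L_p/M_{p,t} \Big) \oplus \mathcal{Q},
	\qquad (t,\mathcal{Q}) \in T \times Q_{m,n},
\]
form a flat family of torsion-free sheaves whose general member has type $\bM$. Its members over $\{t\} \times Q_{m,n}$ are exactly the subsheaves of $F_t(mx)$ whose quotient has length $n$ and is supported in $\Xsm$.

Now let $F''$ be any sheaf with the same type as $F_t$. For $m \gg 0$, the global sections of $\ShHom(F'',F_t(mx))$ surject onto the sum of its fibers at the singular points. So there is a map $F'' \to F_t(mx)$ that agrees, modulo the maximal ideal at each singular point, with an isomorphism of completed stalks. By Nakayama's lemma it is surjective at the singular points. Since both sheaves are torsion-free of rank $r$, it is injective, with cokernel supported in $\Xsm$. Apply this to $F$ and to $F'$ with a common $m$. The two cokernels have the same length $n$, so both sheaves occur in the family over $T \times Q_{m,n}$.

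(2) It suffices to treat a single specialization. By varying $m$ and $n$ above, we see that there are sheaves of type $\bM$ in every degree. So (1) places any semistable sheaf $F'$ of type $\bM'$ in a family whose general member has type $\bM$. The general member is semistable by openness, and hence $[F'] \in Z(\bM)$.

(3) Take $T$ to be a point, and for $m \gg 0$ choose $n$ so that the family has degree $d$. Let $Z_m$ be the closure of the image of its semistable locus in $U_X(r,d)$. Every sheaf occurring for $m$ also occurs for $m+1$, and every sheaf of type $\bM$ and degree $d$ occurs for some $m$. The nonempty $Z_m$ thus form an increasing chain of irreducible closed subsets. The chain stabilizes for dimension reasons, so $Z(\bM) = Z_m$ for $m \gg 0$. Both assertions follow.
\end{proof}

It remains to show that the types produced by Proposition~\ref{Prop: Local} are not too degenerate to be semistable.

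\begin{lemma}\label{Lemma: Existence}
Suppose that every $M_p$ is a direct sum of lattices of rank $1$, and that at one singular point $p_0$ all of these summands are non-normal. Then there is a semistable sheaf of type $\bM$ with any prescribed Euler characteristic.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be torsion-free sheaves of rank $1$, with $I$ non-normal at $p_0$. We first check that
\begin{equation}\label{Eqn: Chi}
	\chi(\ShHom(I,J)) \le \chi(J) - \chi(I).
\end{equation}
At each singular point $p$, choose an element of $I_p$ that generates $\tO_p I_p$ over $\tO_p$. These elements define a line bundle $N \subset I$ that equals $I$ on $\Xsm$ and satisfies $\tO N = \tO I$. Since $I \ne \tO I$ and $\chi(\tO) \le 1$, we have
\[
	\deg N = \chi(\tO I) - \chi(\tO) \ge \chi(I).
\]
As $\ShHom(I,J)$ has finite colength in $N^{-1} \otimes J$, this proves \eqref{Eqn: Chi}.

Let $\chi$ be the prescribed Euler characteristic. By induction on $r$, we construct a semistable sheaf together with a locally split filtration, whose quotients have rank $1$ and have the given summands as their completed stalks. For $r = 1$, take a sheaf of the given type and twist it by a multiple of $x$. If $e = \gcd(r,\chi) > 1$, take a direct sum of $e$ sheaves of rank $r/e$ and Euler characteristic $\chi/e$.

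Suppose then that $r \ge 2$ and $\gcd(r,\chi) = 1$. We can write
\[
	(r,\chi) = (r_1,\chi_1) + (r_2,\chi_2), \qquad r_1, r_2 > 0, \qquad r_1\chi_2 - r_2\chi_1 = 1.
\]
Divide the summands of each $M_p$ into groups of sizes $r_1$ and $r_2$, and let $F_1$ and $F_2$ be the corresponding sheaves given by induction. Summing \eqref{Eqn: Chi} over the quotients of their filtrations gives
\[
	\chi(\ShHom(F_2,F_1)) \le r_2\chi_1 - r_1\chi_2 = -1.
\]
Hence $H^1(\ShHom(F_2,F_1)) \ne 0$, and there is an extension
\[
	0 \to F_1 \to F \to F_2 \to 0
\]
that splits locally but not globally. The sheaf $F$ has the required type and filtration.

We check that $F$ is semistable. For a coherent sheaf $D$, define integers
\[
	a(D) = \chi_2 \rk D - r_2\,\chi(D), \qquad
	b(D) = r_1\,\chi(D) - \chi_1 \rk D.
\]
Then $(\rk D,\chi(D)) = a(D)(r_1,\chi_1) + b(D)(r_2,\chi_2)$. Set
\[
	\theta(D) = b(D) - a(D) = r\,\chi(D) - \chi \cdot \rk D.
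\]
We must show that $\theta \le 0$ on subsheaves of $F$.

A nonzero subsheaf of $F_1$ has $b \le 0$ by semistability. Its rank is positive, so it has $a \ge 1$ and $\theta \le -1$. A nonzero quotient of $F_2$ has $a \le 0$ by semistability. Its rank is nonnegative and $(a,b) \ne (0,0)$, so it has $b \ge 1$ and $\theta \ge 1$. Since $\theta(F_2) = 1$, every proper subsheaf of $F_2$ has $\theta \le 0$. A subsheaf $D \subset F$ with $\theta(D) > 0$ must therefore surject onto $F_2$ and meet $F_1$ trivially. It would then split the extension, so no such subsheaf exists.
\end{proof}

We can now prove the full form of Theorem~\ref{Thm: A}.

\begin{theorem}\label{Thm: Refined}
Let $X$ be a singular curve, and let $r \ge 1$ and $d$ be integers. Then
\begin{enumerate}
	\item $U_X(r,d)$ is nonempty and connected, and each irreducible component meets the smoothable component;
	\item every torsion-free sheaf of rank $r$ and degree $d$ is a member of a flat family over a variety whose general member is semistable;
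	\item if $X$ is rational, then any two points of $U_X(r,d)$ are joined by a chain of at most three rational curves.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $F$ be a torsion-free sheaf of rank $r$ and degree $d$, and let $\bM$ be its type. Applying Proposition~\ref{Prop: Local} at each singular point gives types $\bM^{+}$ and $\bM^{-}$. By Lemmas~\ref{Lemma: Families}(2) and~\ref{Lemma: Existence},
\begin{equation}\label{Eqn: Chain}
	Z(\bM) \subset Z(\bM^{+}), \qquad
	\emptyset \ne Z(\bM^{-}) \subset Z(\bM^{+}) \cap Z(\bM_0).
\end{equation}
In particular, $U_X(r,d)$ is nonempty.

\subsubsection*{Connectedness}
Given an irreducible component $Y$, choose a semistable sheaf $F$ such that $[F]$ lies on $Y$ and on no other component. The set $Z(\bM^{+})$ is irreducible and contains $[F]$, so it is contained in $Y$. By \eqref{Eqn: Chain}, $Y$ meets the irreducible set $Z(\bM_0)$. This proves (1).

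\subsubsection*{Deforming to semistable sheaves}
For arbitrary $F$, there is a semistable sheaf $F^{+}$ of type $\bM^{+}$ and degree $d$ by \eqref{Eqn: Chain}. Lemma~\ref{Lemma: Families}(1) places $F^{+}$ and $F$ in one flat family over a variety. Openness of semistability gives (2).

\subsubsection*{Rational curves}
If $X$ is rational, then by \eqref{Eqn: Chain} and Lemma~\ref{Lemma: Families}(3), every point of $U_X(r,d)$ lies on a unirational closed subvariety that meets the unirational variety $Z(\bM_0)$. So (3) follows from the fact that any two points $z_0, z_1$ of a unirational projective variety $Z$ lie on a rational curve.

We recall the proof of this fact. Let $f \colon \bbA^N \dashrightarrow Z$ be dominant. The closure of the graph of $f$ in $\bbP^N \times Z$ surjects onto $Z$. So for $i = 0,1$ there is a $k((t-i))$-point $\gamma_i$ in the domain of $f$ such that $f(\gamma_i)$ specializes to $z_i$. The same is true for every point sufficiently close to $\gamma_i$ in the $(t-i)$-adic topology. By weak approximation, some $\gamma \in k(t)^N$ is close to both $\gamma_0$ and $\gamma_1$. Then $f(\gamma)$ extends to a morphism $\bbP^1 \to Z$ through $z_0$ and $z_1$.
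\end{proof}

\section{Proof of Theorem~\ref{Thm: B}}\label{Sec: B}

We distinguish components by measuring how far a sheaf is from being an $\tO$-module. Let $\fc \subset \calO_X$ now denote the conductor ideal sheaf, and set
\[
	\delta = \ell(\tO/\calO_X), \qquad c = \ell(\tO/\fc).
\]
Recall that $c \le 2\delta$, with equality if and only if $X$ is Gorenstein \cite[Ch.~IV, no.~11]{Ser88}. A torsion-free sheaf $F$ of rank $r$ is contained in the $\tO$-module $\tO F$ and contains the largest $\tO$-submodule $\ShHom(\tO,F)$. Put
\[
	u(F) = \ell(\tO F/F), \qquad v(F) = \ell(F/\ShHom(\tO,F)).
\]
Since $\fc \cdot \tO F = \fc F$ is an $\tO$-submodule of $F$, we have
\begin{equation}\label{Eqn: Bound}
	u(F) + v(F) \le rc.
\end{equation}

\begin{lemma}\label{Lemma: Semicont}
If $r$ and $d$ are coprime, then $u$ and $v$ are lower semicontinuous functions on $U_X(r,d)$.
\end{lemma}

\begin{proof}
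Choose a Cartier divisor $D$ with $\calO_X(-D) \subset \fc$ and a point $x \in \Xsm$. Then
\[
	F(-D) \subset \ShHom(\tO,F) \subset \tO F \subset F(D).
\]
By boundedness, there is an $m$ such that $H^1(F(mx-D)) = 0$ and $H^0(F(D-mx)) = 0$ for all $[F] \in U_X(r,d)$. These vanishings and Serre duality on $\tX$ give
\begin{align*}
	\dim \Hom(\tO,F(mx)) &= rm + \chi(F) - v(F), \\
	\dim \Hom(F,\nu_*\omega_{\tX}(mx)) &= rm - \chi(F) - u(F).
\end{align*}
The left-hand sides are upper semicontinuous in flat families. The points of $U_X(r,d)$ are isomorphism classes, and a good quotient carries the quotient topology. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: B}]
The pair $(u,v)$ equals $(\delta,c-\delta)$ for $\calO_X$. By duality, it equals $(c-\delta,\delta)$ for $\omega$. Both sheaves have endomorphism sheaf $\calO_X$, so both are non-normal at every singular point. For each $0 \le a \le r$, Lemma~\ref{Lemma: Existence} gives a semistable sheaf $F_a$ of degree $d$ with the same type as $\calO_X^{r-a} \oplus \omega^{a}$. We have
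\[
	u(F_a) = r\delta - a(2\delta - c), \qquad u(F_a) + v(F_a) = rc.
\]

Let $Y_a$ be an irreducible component containing $[F_a]$. By Lemma~\ref{Lemma: Semicont}, a general sheaf $F$ in $Y_a$ has $u(F) \ge u(F_a)$ and $v(F) \ge v(F_a)$. By \eqref{Eqn: Bound}, both are equalities. Since $X$ is not Gorenstein, the numbers $u(F_a)$ are pairwise distinct. Hence so are $Y_0,\dots,Y_r$.
\end{proof}

\section{Proof of Theorem~\ref{Thm: C}}\label{Sec: C}

Fix $n \ge 2$. Take two copies $A_1, A_2$ of $\bbP^1$, each with $n$ marked points. Take $2n$ further copies $B_1,\dots,B_n$ and $C_1,\dots,C_n$, each with one marked point. For each $j$, glue the $j$-th marked points of $A_1$ and $A_2$ and the marked points of $B_j$ and $C_j$ to a single point $p_j$, in such a way that the singularity is that of the four coordinate axes in $\bbA^4$. The result is a reduced, connected projective curve $X_n$ of arithmetic genus $n-1$.

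We choose a polarization and ranks as in Table~\ref{Table: Example}.

\begin{table}[ht]
\caption{Polarization and ranks on $X_n$}\label{Table: Example}
\begin{tabular}{l c c c}
	Component & $A_i$ & $B_j$ & $C_j$ \\
	\hline
	Degree of the polarization & $3$ & $1$ & $4$ \\
	Rank of the sheaf & $1$ & $2$ & $1$
\end{tabular}
\end{table}

Let $U_n$ be the moduli space of semistable pure sheaves on $X_n$, in the sense of Seshadri \cite{Ses82} and Simpson \cite{Sim94}, with these ranks and with Euler characteristic $n+1$. The Hilbert polynomial of such a sheaf has leading coefficient $6(n+1)$. So the sheaf is semistable if and only if
\[
	\theta(G) := \chi(G) - \frac12 \sum_{i} \rk_{A_i} G
	- \frac16 \sum_{j} \rk_{B_j} G
	- \frac23 \sum_{j} \rk_{C_j} G
\]
is nonpositive on its subsheaves, or equivalently nonnegative on its quotients. Theorem~\ref{Thm: C} follows from the next statement.

\begin{theorem}\label{Thm: Example}
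The number of connected components of $U_n$ is at least the number of integers in the interval $[\frac{n}{6} - \frac12, \frac{5n}{6} - \frac12]$. In particular, $U_2$ is disconnected.
\end{theorem}

\begin{proof}
We describe sheaves by gluing data on the normalization, as in the theory of generalized parabolic bundles \cite{Bho92}. For a pure sheaf $F$, the sheaf $L = \tO F$ consists of a vector bundle $L_Y$ on each component $Y$. The maximal ideal of $p_j$ is the conductor at $p_j$. Hence $F$ is the sheaf of sections of $L$ whose value at each $p_j$ lies in a certain subspace
\[
	W_j \subset L|_{p_j} := L_{A_1}|_{p_j} \oplus L_{A_2}|_{p_j} \oplus L_{B_j}|_{p_j} \oplus L_{C_j}|_{p_j}.
\]
This subspace surjects onto each of the four summands. Writing $P_Y$ for the divisor of marked points on $Y$, we have
\begin{equation}\label{Eqn: Glue}
	\chi(F) = \sum_Y \chi(L_Y(-P_Y)) + \sum_j \dim W_j.
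\end{equation}
Set $a_i = \deg L_{A_i}$. We show that $a_1$ is locally constant on $U_n$ and takes every integer value in the stated interval.

\subsubsection*{The invariant $a_1$ is locally constant}
Let $F$ be semistable, and let $\calO(a)$ be a direct summand of $L_{B_j}$ or $L_{C_j}$. Then $\calO(a)$ is a quotient of $F$, which forces $a \ge 0$. Also $\calO(a-1)$ is a subsheaf of $F$, which forces $a \le 0$. Thus $L_{B_j}$ and $L_{C_j}$ are trivial.

A nonzero vector of $W_j$ whose components on $A_1$ and $A_2$ vanish would therefore extend to a global section of $F$ supported on $B_j \cup C_j$. This section would generate a copy of $\calO_{B_j}$, $\calO_{C_j}$ or $\calO_{B_j \cup C_j}$. Each of these has $\theta \ge 1/6$, which is impossible. So $W_j$ injects into $L_{A_1}|_{p_j} \oplus L_{A_2}|_{p_j}$. It also surjects onto $L_{B_j}|_{p_j}$. Hence $\dim W_j = 2$, and $W_j \to L_{B_j}|_{p_j}$ is an isomorphism.

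This has two consequences. First, \eqref{Eqn: Glue} gives $a_1 + a_2 = n-1$. Second, $W_j$ meets $L_{A_i}|_{p_j}$ trivially, so the largest subsheaf of $F$ supported on $A_i$ is $\calO_{A_i}(a_i - n)$. Thus
\[
	a_i \ge m \quad \Longleftrightarrow \quad \Hom(\calO_{A_i}(m-n),F) \ne 0.
\]
Both $a_1$ and $a_2$ are therefore upper semicontinuous in flat families of semistable sheaves. Their sum is constant, so they are locally constant in such families. They descend to locally constant functions on the good quotient $U_n$.

\subsubsection*{Every value occurs}
Let $a_1$ be an integer in the stated interval, and set $a_2 = n-1-a_1$. Then $a_i \le \frac{5n}{6} - \frac12$ for $i = 1,2$. Define $F$ by
\[
	L_{A_i} = \calO(a_i), \qquad L_{B_j} = \calO^2, \qquad L_{C_j} = \calO,
\]
and, after trivializing the fibers,
\[
	W_j = \{ (y,\ z,\ (y,z),\ y+z) : y,z \in k \}.
\]
By \eqref{Eqn: Glue}, $\chi(F) = n+1$.

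It suffices to test semistability on saturated subsheaves. These have the form $G = F \cap L'$ for subbundles $L'_Y \subset L_Y$. Let $S$ be the set of $i$ with $L'_{A_i} \ne 0$, and put
\[
	w_j = \dim (W_j \cap L'|_{p_j}), \qquad
	\theta_j = w_j - \frac16 \rk L'_{B_j} - \frac23 \rk L'_{C_j}.
\]
We have $w_j \le \# S$. The analogue of \eqref{Eqn: Glue} holds for $G$, and $\chi(L'_Y(-P_Y)) \le 0$ when $Y$ is $B_j$ or $C_j$. Hence
\[
	\theta(G) \le \sum_{i \in S} \Big( a_i - n + \frac12 \Big) + \sum_j \theta_j.
\]

If $S$ is empty, then every $\theta_j \le 0$, so $\theta(G) \le 0$.

If $S = \{i\}$, then $w_j = 1$ forces both $L'_{B_j}$ and $L'_{C_j}$ to be nonzero. So every $\theta_j \le \frac16$, and $\theta(G) \le a_i + \frac12 - \frac{5n}{6} \le 0$.

If $S = \{1,2\}$, then $w_j = 2$ forces $L'_{B_j} = L_{B_j}$ and $L'_{C_j} = L_{C_j}$. So every $\theta_j \le 1$, and $\theta(G) \le (n-1) - 2n + 1 + n = 0$.

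Thus $F$ is semistable, and the theorem is proved.
\end{proof}

\begin{thebibliography}{AIK77}

\bibitem[AIK77]{AIK77}
A.~B. Altman, A.~Iarrobino, and S.~L. Kleiman, \emph{Irreducibility of the compactified Jacobian}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, pp.~1--12.

\bibitem[Bho92]{Bho92}
U.~Bhosle, \emph{Generalised parabolic bundles and applications to torsionfree sheaves on nodal curves}, Ark. Mat. \textbf{30} (1992), 187--215.

\bibitem[Fog68]{Fog68}
J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.

\bibitem[GP93]{GP93}
G.-M. Greuel and G.~Pfister, \emph{Moduli spaces for torsion free modules on curve singularities I}, J. Algebraic Geom. \textbf{2} (1993), 81--135.

\bibitem[Hor69]{Hor69}
G.~Horrocks, \emph{Fixed point schemes of additive group actions}, Topology \textbf{8} (1969), 233--242.

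\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second ed., Cambridge University Press, 2010.

\bibitem[Kas12]{Kas12}
J.~L. Kass, \emph{An explicit non-smoothable component of the compactified Jacobian}, J. Algebra \textbf{370} (2012), 326--343.

\bibitem[KK81]{KK81}
S.~L. Kleiman and H.~Kleppe, \emph{Reducibility of the compactified Jacobian}, Compositio Math. \textbf{43} (1981), 277--280.

\bibitem[Lan04]{Lan04}
A.~Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

\bibitem[NR75]{NR75}
M.~S. Narasimhan and S.~Ramanan, \emph{Deformations of the moduli space of vector bundles over an algebraic curve}, Ann. of Math. (2) \textbf{101} (1975), 391--417.

\bibitem[New78]{New78}
P.~E. Newstead, \emph{Introduction to moduli problems and orbit spaces}, Tata Institute of Fundamental Research, Bombay, 1978.

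\bibitem[Pol03]{Pol03}
A.~Polishchuk, \emph{Abelian varieties, theta functions and the Fourier transform}, Cambridge University Press, 2003.

\bibitem[Reg80]{Reg80}
C.~J. Rego, \emph{The compactified Jacobian}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{13} (1980), 211--223.

\bibitem[Reg82]{Reg82}
C.~J. Rego, \emph{Compactification of the space of vector bundles on a singular curve}, Comment. Math. Helv. \textbf{57} (1982), 226--236.

\bibitem[Ser88]{Ser88}
J.-P. Serre, \emph{Algebraic groups and class fields}, Graduate Texts in Mathematics, vol.~117, Springer, 1988.

\bibitem[Ses82]{Ses82}
C.~S. Seshadri, \emph{Fibr\'es vectoriels sur les courbes alg\'ebriques}, Ast\'erisque \textbf{96} (1982).

\bibitem[Sim94]{Sim94}
C.~T. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety I}, Publ. Math. IH\'ES \textbf{79} (1994), 47--129.

\end{thebibliography}

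\end{document}
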